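\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Algebras containing the parabolic algebra]{The operator algebras containing the translation and multiplication semigroups}
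\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kastis and Power proved that the weakly closed algebra $\A_{ph}$ generated by the translation, dilation and multiplication semigroups on $L^2(\bR)$ is reflexive. We show that the dilations may be replaced by an arbitrary set of bounded operators: every weakly closed algebra containing the parabolic algebra $\A_p$ is reflexive, as is every weakly closed one-sided $\A_p$-module. We list all these algebras and classify the non-nest algebras among them up to unitary equivalence. In particular, $\A_p$ is determined by three invariant subspaces. Every weak star closed algebra containing $\A_{ph}$ is also reflexive, whereas this is false for $\A_p$. The reflexivity theorems and the list hold on $L^q(\bR)$ for $1\le q<\infty$.
\end{abstract}
\maketitle

\section{Introduction}

The formulae
\[
D_\mu f(x)=f(x-\mu),\quad M_\lambda f(x)=e^{i\lambda x}f(x),\quad V_tf(x)=e^{t/2}f(e^tx)
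\]
define three one-parameter unitary groups on $L^2=L^2(\bR)$. The operators $D_\mu$ and $M_\lambda$ with $\mu,\lambda\ge0$ generate, in the weak operator topology, the parabolic algebra $\A_p$ of Katavolos and Power \cite{kat-pow}, who showed that it is reflexive. Adjoining the dilations $V_t$, $t\ge0$, gives the triple semigroup algebra $\A_{ph}$. The main theorem of Kastis and Power \cite{kas-pow} is that this algebra is reflexive too, its lattice being the binest
\[
\L=\{\{0\},L^2\}\cup\{L^2(\alpha,\infty):\alpha\le0\}\cup\{e^{i\beta x}H^2:\beta\ge0\},
\]
where $H^2$ is the Hardy space of the upper half plane.

Our main result, Theorem \ref{t:main}, is that one may adjoin any operators at all. \emph{Every weakly closed algebra containing $\A_p$ is reflexive, and so is every weakly closed left or right $\A_p$-module.} Here and below, weakly closed refers to the weak operator topology.

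We also determine these algebras. For $\alpha,\beta\ge0$ put
\[
\B_{\alpha,\beta}=\Alg\big(\{L^2(a,\infty):0\le a\le\alpha\}\cup\{e^{ibx}H^2:0\le b\le\beta\}\big).
\]
A weakly closed algebra containing $\A_p$ is either a nest algebra or is unitarily equivalent to exactly one of
\begin{equation}\label{e:list}
\A_p,\quad \A_{ph},\quad \A_{ph}^*,\quad \B_{0,0},\quad \B_{1,0},\quad \B_{0,1},\quad \B_{1,\beta}\ \ (\beta>0).
\end{equation}
See Theorems \ref{t:list} and \ref{t:unitary}. One consequence is the identity
\[
\A_p=\Alg\{L^2(\bR_+),\ H^2,\ e^{-ix^2/2}H^2\}.
\]
Another is that the companion binest algebra of \cite[Remark 7.2]{kas-pow} equals $\A_p$, which answers a question raised there.

It is natural to ask whether weak star closure is enough. For algebras containing $\A_p$ it is not (Proposition \ref{p:counter}). However, every weak star closed algebra containing $\A_p$ and a single dilation $V_t$, $t\neq0$, is reflexive (Theorem \ref{t:wstar}). In the last section we transfer the reflexivity theorems and the list of lattices to $L^q(\bR)$, $1\le q<\infty$.

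The earlier results in this area concern particular algebras. Kastis \cite{kas} proved that the parabolic algebra is reflexive on $L^q(\bR)$ for $1<q<\infty$, leaving the case $q=1$ open. Kastis and Power \cite{kas-pow-2} showed that the algebras obtained by replacing the quadrant $\lambda,\mu\ge0$ by another proper cone are unitarily equivalent to $\A_p$, and that $\Lat\A_p$ is not synthetic relative to $H^\infty(\bR)$. On the algebraic side, Qin \cite{qin} has recently shown that $\A_p$ has no zero divisors.

The reflexivity proofs in \cite{kas,kas-pow,kat-pow} identify the integral operators in a given algebra. We study instead the invariant subspaces of the finite ampliations of $\A_p$, a strategy which goes back to Arveson's density theorem \cite{arv} and the work of Radjavi and Rosenthal \cite{rad-ros}. A matrix version of the cocycle argument of \cite{kat-pow} leads to the differential equation $Y'=i(xS-\Lambda)Y$, with $S$ and $\Lambda$ self-adjoint. This is the multistate Landau--Zener system, whose Stokes phenomenon is discussed in \cite{li}, for example. The classical asymptotic theory of such equations \cite{lev,was} then shows that every invariant subspace splits as a direct sum with respect to a suitable \emph{nonorthogonal} basis. This gives reflexivity. The classification comes from letting the off-diagonal entries of $\Lambda$ tend to infinity.

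\section{Preliminaries}

Let $F$ be the Fourier--Plancherel transform, with kernel $(2\pi)^{-1/2}e^{-ix\xi}$, so that $FH^2=L^2(\bR_+)$. By the F. and M. Riesz theorem, a nonzero function in $H^2$ or $H^\infty$ cannot vanish on a set of positive measure. For real $\alpha,\beta,\lambda,s$ put
\[
L_\alpha=L^2(\alpha,\infty),\quad H_\beta=e^{i\beta x}H^2,\quad K_{\lambda,s}=e^{i(\lambda x-sx^2/2)}H^2,\quad K_{\lambda,\infty}=L_\lambda .
\]
For a closed set $J\subseteq\bR$ let $\N_s(J)$ be the complete nest consisting of $\{0\}$, $L^2$ and the subspaces $K_{\lambda,s}$ with $\lambda\in J$. Write $\N_s=\N_s(\bR)$. Thus $\N_0$ is the analytic nest and $\N_\infty$ is the Volterra nest. We also write
\[
\L(J,J')=\N_\infty(J)\cup\N_0(J'),
\]
so that $\L=\L((-\infty,0],[0,\infty))$. The projection onto a subspace $K$ is denoted $P_K$, and square brackets denote closed linear span.

\begin{thm}[Katavolos and Power \cite{kat-pow}]\label{t:KP}
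The algebra $\A_p$ equals $\Alg(\N_0\cup\N_\infty)$ and is the weak star closed span of the operators $M_\lambda D_\mu$, $\lambda,\mu\ge0$. Moreover $\Lat\A_p=\bigcup_{0\le s\le\infty}\N_s$.
\end{thm}

For the weak star assertion see also the proof in \cite[Section 2]{kas-pow}, which needs only Hilbert--Schmidt limits and bounded strong limits.

To the half plane $\{(x,\xi):ax+b\xi\ge\lambda\}$ associate the spectral subspace of the operator $ax-ib\,d/dx$ for $[\lambda,\infty)$. Then $K_{\lambda,s}$ corresponds to $\{sx+\xi\ge\lambda\}$ and $L_\lambda$ to $\{x\ge\lambda\}$. The unitary $M_\lambda D_\mu$ acts on these subspaces as translation by $(\mu,\lambda)$ acts on half planes. For $\gamma\in SL_2(\bR)$ the metaplectic representation \cite[Chapter 4]{fol} provides a unitary $U_\gamma$ such that $U_\gamma M_\lambda D_\mu U_\gamma^*$ is a scalar multiple of $M_{\lambda'}D_{\mu'}$, where $(\mu',\lambda')=\gamma(\mu,\lambda)$. It acts on the subspaces as $\gamma$ acts on half planes. We use two instances of this.

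\medskip
(M1) Let $\rho$ be the anticlockwise rotation through $\pi/4$. It maps the quadrant $\mu,\lambda\ge0$ onto the cone $\lambda\ge|\mu|$. For $0\le s\le\infty$ we have $U_\rho K_{\lambda,s}=K_{c(s)\lambda,\sigma(s)}$, where $c(s)>0$ and $\sigma(s)=(s-1)/(s+1)\in[-1,1]$.

\medskip
(M2) If $0\le s<s'\le\infty$, then some $U_\gamma$ maps $\N_s$ to $\N_0$, $\N_{s'}$ to $\N_\infty$, and $\bigcup_{s\le r\le s'}\N_r$ onto $\Lat\A_p$. In each nest it multiplies the parameter $\lambda$ by a positive constant.

\medskip
By (M2) and the F. and M. Riesz theorem, nontrivial members of distinct nests in $\Lat\A_p$ have zero intersection.

Finally, fix smooth probability densities $\chi_k$ supported in $[0,1/k]$ and put
\begin{equation}\label{e:Ek}
E_k=\iint\chi_k(\lambda)\chi_k(\mu)M_\lambda D_\mu\,d\lambda\,d\mu .
\end{equation}
These are contractions in $\A_p$ which converge strongly to $I$. The kernel of $E_k$ is $h_k(x)\chi_k(x-y)$, where $h_k(x)=\int\chi_k(\lambda)e^{i\lambda x}d\lambda$, and so is a Schwartz function on $\bR^2$.

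\section{Invariant subspaces of finite multiplicity}

We regard $L^2\otimes\bC^n$ as a space of vector-valued functions, and write $M_\lambda,D_\mu$ also for $M_\lambda\otimes I,D_\mu\otimes I$. Given self-adjoint $n\times n$ matrices $S$ and $\Lambda$, let $Y$ be the solution of
\begin{equation}\label{e:ode}
Y'(z)=i(zS-\Lambda)Y(z),\qquad Y(0)=I.
\end{equation}
It is entire and invertible, and it is unitary on $\bR$. Define
\[
\M(S,\Lambda)=Y^{-1}(H^2\otimes\bC^n).
\]
For $n=1$ this is the subspace $K_{\Lambda,S}$.

\begin{lemma}\label{l:ode}
Let $\M$ be a closed subspace of $L^2\otimes\bC^n$ which is invariant for $M_\lambda D_\mu$ whenever $\lambda\ge|\mu|$. Suppose that the subspaces $M_\lambda\M$, $\lambda\in\bR$, have zero intersection and dense union. Then $\M=\M(S,\Lambda)$ for some self-adjoint $S$ and $\Lambda$.
\end{lemma}

\begin{proof}
By the Beurling--Lax theorem \cite{lax}, the hypotheses on the subspaces $M_\lambda\M$ imply that $\M=U(H^2\otimes\bC^n)$ for a measurable unitary-valued function $U$. For real $t$ put
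\[
\Theta_t(x)=U(x+t)^*U(x).
\]
Since $M_{|t|}D_t\M\subseteq\M$, multiplication by $e^{i|t|x}\Theta_t(x-t)$ preserves $H^2\otimes\bC^n$. Thus $e^{i|t|x}\Theta_t$ has entries in $H^\infty$. So does $e^{i|t|x}\Theta_t^*$, because $\Theta_t(x)^*=\Theta_{-t}(x+t)$. Hence the Fourier transform of $\Theta_t$ is supported in $[-|t|,|t|]$. We take the smooth representative of $\Theta_t$, and Bernstein's inequality gives
\begin{equation}\label{e:bern}
\|\Theta_t''\|_\infty\le t^2 .
\end{equation}

We next show that $U$ may be taken to be smooth. The map $t\mapsto\Theta_t$ is weak star continuous into $L^\infty$, and for $t$ in a bounded set we have $\Theta_t=\Theta_t*\psi$ with a fixed Schwartz function $\psi$. So $\Theta_t(x)$ is jointly continuous. The identity $\Theta_{t+r}(x)=\Theta_t(x+r)\Theta_r(x)$ therefore holds everywhere, and the continuous unitary-valued function $Z(t)=\Theta_t(0)$ satisfies
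\begin{equation}\label{e:cocycle}
Z(x+t)=\Theta_t(x)Z(x).
\end{equation}
Integrating, we obtain
\[
\int\chi_k(t)Z(x+t)\,dt=\Big(\int\chi_k(t)\Theta_t(x)\,dt\Big)Z(x).
\]
Both integrals are smooth in $x$, the second because it is bounded with compactly supported Fourier transform. On a given bounded interval the first is invertible for large $k$, and hence so is the second. Thus $Z$ is smooth. By \eqref{e:cocycle}, $UZ$ agrees almost everywhere with each of its translates, so it is almost everywhere constant.

We may therefore assume that $U$ is smooth and, after multiplying on the right by a constant unitary, that $U(0)=I$. Put $Y=U^*$. Then $Y'=iNY$ with $N$ smooth and self-adjoint, and $iN(x)=\partial_t\Theta_t(x)|_{t=0}$. By \eqref{e:bern},
\[
iN''(x)=\lim_{t\to0}t^{-1}\Theta_t''(x)=0 .
\]
Hence $N(x)=xS-\Lambda$ with $S$ and $\Lambda$ self-adjoint.
\end{proof}

Let $\Pi_s$ denote the projection onto the eigenspace of $S$ for the eigenvalue $s$, and let $\Delta_S(A)=\sum_s\Pi_sA\Pi_s$ be the block diagonal part of a matrix $A$. The next lemma is the key step. Its proof is Levinson's method \cite{lev}, carried out along horizontal lines.

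\begin{lemma}\label{l:split}
Let $e_1,\dots,e_n$ be an orthonormal basis with $Se_j=s_je_j$ and $\Delta_S(\Lambda)e_j=\lambda_je_j$. Then there is a basis $v_1,\dots,v_n$ of $\bC^n$ such that
\[
\M(S,\Lambda)=K_{\lambda_1,s_1}\otimes v_1+\dots+K_{\lambda_n,s_n}\otimes v_n .
\]
\end{lemma}

\begin{proof}
Put $\Lambda_0=\Delta_S(\Lambda)$ and $\Psi(z)=\exp i(z^2S/2-z\Lambda_0)$. It is enough to find an invertible matrix $G$ such that the entire function $\Phi=YG\Psi^{-1}$ and its inverse are bounded on the upper half plane. For then
\[
Y^{-1}(H^2\otimes\bC^n)=G\Psi^{-1}\Phi^{-1}(H^2\otimes\bC^n)=G\Psi^{-1}(H^2\otimes\bC^n),
\]
and we may take $v_j=Ge_j$.

\emph{Step 1.} We find $W(z)=I+A_1/z+A_2/z^2$, and a self-adjoint matrix $B$ commuting with $S$ and $\Lambda_0$, such that
\begin{equation}\label{e:normal}
(zS-\Lambda)W(z)=W(z)(zS-\Lambda_0-B/z)+O(|z|^{-2}).
\end{equation}
Comparing coefficients, we require
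\[
SA_1-A_1S=\Lambda-\Lambda_0,\qquad SA_2-A_2S=\Lambda A_1-A_1\Lambda_0-B.
\]
The first equation holds for $A_1=\sum_{r\ne s}(r-s)^{-1}\Pi_r\Lambda\Pi_s+A'$, where $A'$ is any block diagonal matrix. The second can be solved for $A_2$ precisely when $\Delta_S$ annihilates its right side, that is, when
\[
B=C+\Lambda_0A'-A'\Lambda_0,\qquad\text{where }\ C=\sum_{r\ne s}(r-s)^{-1}\Pi_s\Lambda\Pi_r\Lambda\Pi_s .
\]
The matrix $C$ is self-adjoint and block diagonal. Let $B$ be the sum of its compressions to the joint eigenspaces of $S$ and $\Lambda_0$. Then the last equation can be solved for $A'$ in each block, and \eqref{e:normal} follows.

Changing the basis within the joint eigenspaces, we may assume that $Be_j=b_je_j$ with $b_j$ real. On the upper half plane put
\[
\varphi_j(z)=i(s_jz^2/2-\lambda_jz-b_j\log z),\quad \varphi=\diag(\varphi_j),\quad\varphi_{jk}=\varphi_j-\varphi_k .
\]
Since $W'=O(|z|^{-2})$, equation \eqref{e:normal} gives
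\[
W^{-1}\big(i(zS-\Lambda)W-W'\big)=\varphi'+R,
\]
where $R$ is analytic and $O(|z|^{-2})$ for large $|z|$. Consequently $WXe^{\varphi}$ satisfies the differential equation in \eqref{e:ode} if and only if
\begin{equation}\label{e:X}
X_{jk}'=\varphi_{jk}'X_{jk}+(RX)_{jk}\qquad\text{for all }j,k.
\end{equation}

\emph{Step 2.} For real $t$ and $\im z>0$ we have
\[
\re\big(\varphi_{jk}(z)-\varphi_{jk}(z+t)\big)=(s_j-s_k)\,t\im z+(b_j-b_k)\big(\arg z-\arg(z+t)\big).
\]
This is at most $2\pi\|B\|$ if $(s_j-s_k)t\le0$. Put $\omega_{jk}=-\infty$ if $s_j\ge s_k$ and $\omega_{jk}=+\infty$ otherwise. For large $r$, and a bounded analytic matrix function $X$ on $\{\im z>r\}$, define
\[
(\Gamma X)_{jk}(z)=\int_{\omega_{jk}}^0e^{\varphi_{jk}(z)-\varphi_{jk}(z+t)}(RX)_{jk}(z+t)\,dt .
\]
Since $\int_\bR|z+t|^{-2}dt=\pi/\im z$, this is an operator of norm $O(1/r)$ on the Banach space of such functions. Fix $r$ with $\|\Gamma\|\le1/3$ and $\|W(z)-I\|\le1/2$ for $|z|\ge r$. The equation $X=I+\Gamma X$ then has a solution with $\|X-I\|_\infty\le1/2$. Differentiating the integral gives $(\Gamma X)_{jk}'=\varphi_{jk}'(\Gamma X)_{jk}+(RX)_{jk}$. As $\varphi_{jj}=0$, it follows that $X$ satisfies \eqref{e:X}. Hence $WXe^\varphi=YG$ for a constant invertible matrix $G$, and
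\[
\Phi(z)=W(z)X(z)z^{-iB}\qquad(\im z>r).
\]
Since $B$ is self-adjoint, $\Phi$ and $\Phi^{-1}$ are bounded on this half plane.

\emph{Step 3.} The functions $\Phi^{\pm1}$ are also bounded on $\bR$, where $Y$ and $\Psi$ are unitary. By Gronwall's inequality they are $O(e^{c|z|^2})$ for some $c$. The Phragm\'en--Lindel\"of principle shows that they are bounded on the strip $0\le\im z\le r+1$, and this completes the proof.
\end{proof}

\begin{thm}\label{t:structure}
Every closed subspace of $L^2\otimes\bC^n$ which is invariant for $\A_p\otimes I$ has the form
\[
K_1\otimes v_1+\dots+K_n\otimes v_n,
\]
where $v_1,\dots,v_n$ is a basis of $\bC^n$ and $K_1,\dots,K_n\in\Lat\A_p$.
\end{thm}

\begin{proof}
It suffices to obtain such a decomposition with closed subspaces $K_j$. They are then invariant, since $K_j$ consists of the functions $f$ for which $f\otimes v_j$ lies in the given subspace. So we may apply $U_\rho\otimes I$ and consider a subspace $\M$ which is invariant for $M_\lambda D_\mu$ whenever $\lambda\ge|\mu|$.

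Let $\M_-$ be the intersection and $\M_+$ the closed span of the subspaces $M_\lambda\M$, $\lambda\in\bR$. Since $D_\mu M_\lambda\M\subseteq M_{\lambda-|\mu|}\M$, both are invariant for $M_\lambda$ and $D_\mu$ for all real $\lambda,\mu$. These groups act irreducibly on $L^2$, so $\M_\pm=L^2\otimes C_\pm$ for subspaces $C_-\subseteq C_+\subseteq\bC^n$. Lemmas \ref{l:ode} and \ref{l:split} apply to the subspace $\M\ominus\M_-$ of $L^2\otimes(C_+\ominus C_-)$. Complete the resulting basis by a basis of $C_-$, with $K_j=L^2$, and a basis of $C_+^\perp$, with $K_j=\{0\}$.
\end{proof}

\section{Reflexivity}

A linear space $\X$ of operators is \emph{reflexive} if it contains every operator $T$ such that $Tf\in[\X f]$ for all $f$. For a unital algebra this says that $\X=\Alg\Lat\X$.

\begin{thm}\label{t:main}
Let $\X$ be a weakly closed subspace of $B(L^2)$ with $\A_p\X\subseteq\X$ or $\X\A_p\subseteq\X$. Then $\X$ is reflexive. In particular, every weakly closed algebra containing $\A_p$ is reflexive.
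\end{thm}

\begin{proof}
Suppose that $Tf\in[\X f]$ for all $f$. A weakly continuous functional has the form $\omega(A)=\phi((A\otimes I)\mathbf f)$, where $\mathbf f\in L^2\otimes\bC^n$ and $\phi$ is a continuous functional on this space. We assume that $\omega$ annihilates $\X$ and show that $\omega(T)=0$.

If $\A_p\X\subseteq\X$, then $\M=[(\X\otimes I)\mathbf f]$ is invariant for $\A_p\otimes I$, and $\phi$ vanishes on it. Write $\M=\sum K_j\otimes v_j$ as in Theorem \ref{t:structure}, and expand $\mathbf f=\sum f_j\otimes v_j$ in the same basis. Then $\X f_j\subseteq K_j$, so $Tf_j\in K_j$. Thus $(T\otimes I)\mathbf f\in\M$ and $\omega(T)=0$.

If $\X\A_p\subseteq\X$, then
\[
\M=\{\mathbf g:\phi((A\otimes I)\mathbf g)=0\text{ for all }A\in\X\}
\]
is a closed invariant subspace containing $\mathbf f$. By Theorem \ref{t:structure}, $\mathbf f=\sum f_j\otimes v_j$ with every term in $\M$. The functional $g\mapsto\phi(g\otimes v_j)$ vanishes on $\X f_j$, and hence at $Tf_j$. Again $\omega(T)=0$.
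\end{proof}

We have $V_tK_{\lambda,s}=K_{e^t\lambda,e^{2t}s}$ for finite $s$, and $V_tL_\alpha=L_{e^{-t}\alpha}$. As in \cite[Lemma 5.1]{kas-pow}, it follows that
\begin{equation}\label{e:latV}
\Lat(\A_p\cup\{V_t\})=\L\qquad\text{for each }t>0 .
\end{equation}
So the identity $\A_{ph}=\Alg\L$ of \cite{kas-pow} is a special case of Theorem \ref{t:main}.

\section{The algebras containing $\A_p$}

By Theorem \ref{t:main}, to list the weakly closed algebras containing $\A_p$ we must find the reflexive sublattices of $\Lat\A_p$. Lemma \ref{l:split} shows that the invariance of $\M(S,\Lambda)$ for $T\otimes I$ does not depend on the off-diagonal blocks of $\Lambda$. Making these blocks large produces new invariant subspaces for $T$. The limit involved is a simple case of the strong coupling limit of quantum mechanics; compare \cite{fac-pas}.

\begin{lemma}\label{l:limit}
Let $T\in B(L^2)$, and let $T\otimes I$ leave $\M(S,\Lambda_k)$ invariant for $k=1,2,\dots$. Suppose that $\Lambda_ku_k=\nu_ku_k$, where the $u_k$ are unit vectors, $u_k\to u$ and $\nu_k\to\lambda$. Suppose also that the remaining eigenvalues of $\Lambda_k$ tend to infinity in modulus. Then $T$ leaves $K_{\lambda,s}$ invariant, where $s=\langle Su,u\rangle$.
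\end{lemma}

\begin{proof}
Let $U_k$ be the inverse of the solution of \eqref{e:ode} for $S,\Lambda_k$, so that $U_k'=-iU_k(xS-\Lambda_k)$. Put $\sigma_k=\langle Su_k,u_k\rangle$. Since $(S-\sigma_k)u_k\perp u_k$, for large $k$ there is $w_k\perp u_k$ with
\[
(\Lambda_k-\nu_k)w_k=(S-\sigma_k)u_k,
\]
and $w_k\to0$. The function $e^{i(\sigma_kx^2/2-\nu_kx)}U_k(x)(u_k+xw_k)$ takes the value $u_k$ at $0$. Its derivative is
\[
e^{i(\sigma_kx^2/2-\nu_kx)}U_k(x)\big(w_k-ix^2(S-\sigma_k)w_k\big),
\]
which tends to zero locally uniformly on $\bR$. Hence $U_k(x)u\to\psi(x)u$ for every $x$, where $\psi(x)=e^{i(\lambda x-sx^2/2)}$.

Let $f\in H^2$ and $g\perp H^2$. Then $fU_ku$ lies in $\M(S,\Lambda_k)$ and $gU_ku$ is orthogonal to it. By dominated convergence,
\[
\langle T(\psi f),\psi g\rangle=\lim_k\langle(T\otimes I)(fU_ku),gU_ku\rangle=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:rules}
Let $\B\subseteq B(L^2)$, and for $0\le s\le\infty$ let $J_s=\{\lambda:K_{\lambda,s}\in\Lat\B\}$.
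\begin{enumerate}
\item[(i)] Each $J_s$ is closed, and $\{s:J_s=\bR\}$ is closed in $[0,\infty]$.
\item[(ii)] If $s_1<s_2<s_3$ and $J_{s_1},J_{s_2},J_{s_3}$ are nonempty, then $J_s=\bR$ for $s_1<s<s_3$.
\item[(iii)] If $s\ne s'$ and $J_{s'}$ is nonempty, then $J_s$ is convex.
\item[(iv)] If $s\ne s'$, $J_s$ is nonempty and $J_{s'}$ is unbounded above (respectively below), then $J_s$ is unbounded below (respectively above).
\end{enumerate}
\end{lemma}

\begin{proof}
By (M1) we may replace the range $[0,\infty]$ of the parameter $s$ by $[-1,1]$. Then (i) holds because the projection onto $K_{\lambda,s}$ is strongly continuous in $(\lambda,s)$.

For a real unit vector $u=(c_1,c_2,c_3)$ the self-adjoint matrix
\[
\Omega=i\begin{pmatrix}0&-c_3&c_2\\c_3&0&-c_1\\-c_2&c_1&0\end{pmatrix}
\]
has eigenvalues $0,\pm1$, and $\Omega u=0$. Let $C$ be self-adjoint and put $\Lambda_k=k\Omega+C$. Since $\Lambda_k/k\to\Omega$, two eigenvalues of $\Lambda_k$ tend to infinity in modulus, and the third, $\nu_k$, has a unit eigenvector $u_k\to u$. Also $\nu_k\langle u_k,u\rangle=\langle Cu_k,u\rangle$, so $\nu_k\to\langle Cu,u\rangle$.

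For (ii), take $\lambda_j\in J_{s_j}$ and any real $\lambda$, and let $S=\diag(s_1,s_2,s_3)$. Choose $u$ with nonzero entries and $\langle Su,u\rangle=s$. Then choose $C$ with diagonal $(\lambda_1,\lambda_2,\lambda_3)$ and $\langle Cu,u\rangle=\lambda$. We have $\Delta_S(\Lambda_k)=\diag(\lambda_1,\lambda_2,\lambda_3)$, so $\M(S,\Lambda_k)$ is invariant for $\B\otimes I$ by Lemma \ref{l:split}. Lemma \ref{l:limit} gives $\lambda\in J_s$.

For (iii), take $\lambda_1,\lambda_2\in J_s$ and $\lambda_3\in J_{s'}$. Let $S=\diag(s,s,s')$, $C=\diag(\lambda_1,\lambda_2,\lambda_3)$ and $c_3=0$. Then $\Delta_S(\Lambda_k)=C$, and the same two lemmas give $c_1^2\lambda_1+c_2^2\lambda_2\in J_s$.

For (iv), take $\lambda_0\in J_s$, a sequence $a_k\in J_{s'}$ with $a_k\to\pm\infty$, and any $c>0$. This time let
\[
S=\begin{pmatrix}s'&0\\0&s\end{pmatrix},\qquad
\Lambda_k=\begin{pmatrix}a_k&\sqrt{c|a_k|}\\\sqrt{c|a_k|}&\lambda_0\end{pmatrix}.
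\]
Then $\Lambda_k/a_k\to\diag(1,0)$ and $\det\Lambda_k=a_k\lambda_0-c|a_k|$. So one eigenvalue is asymptotic to $a_k$, and the other tends to $\lambda_0\mp c$, with unit eigenvectors tending to $(0,1)$. The two lemmas give $\lambda_0\mp c\in J_s$.
\end{proof}

Call a pair of sets $J,J'\subseteq\bR$ \emph{admissible} if both are nonempty compact intervals, possibly points, or if they are closed half lines pointing in opposite directions. A \emph{corner} of $\L(J,J')$ is a pair $(K,K')$ in which $K$ is the least nontrivial member of one of the two nests and $K'$ is the greatest nontrivial member of the other. For admissible pairs the corners are as follows.
\[
\begin{array}{c|c|c}
J&J'&\text{corners}\\\hline
(-\infty,b]&[c,\infty)&(L_b,H_c)\\
{[a,\infty)}&(-\infty,d]&(H_d,L_a)\\
{[a,b]}&[c,d]&(L_b,H_c),\ (H_d,L_a)
\end{array}
\]
Put $\I(K,K')=P_KB(L^2)(I-P_{K'})$. If $(K,K')$ is a corner, then every member of $\L(J,J')$ contains $K$ or is contained in $K'$, and so $\I(K,K')\subseteq\Alg\L(J,J')$. For $\L$ this is the ideal $\I$ of \cite{kas-pow}.

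\begin{thm}\label{t:list}
The maps $\Lat$ and $\Alg$ are inverse bijections between the weakly closed algebras containing $\A_p$ and the following lattices, in which $s,s'\in[0,\infty]$.
\begin{enumerate}
\item[(a)] The nests $\N_s(J)$, where $J\subseteq\bR$ is closed and possibly empty.
\item[(b)] The binests $\N_{s'}(J)\cup\N_s(J')$, where $s<s'$ and $J,J'$ is admissible.
\item[(c)] The lattices $\bigcup_{s\le r\le s'}\N_r$, where $s<s'$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\B$ contain $\A_p$, and let $\Sigma=\{s:J_s\ne\emptyset\}$ in the notation of Lemma \ref{l:rules}. If $\Sigma$ has at most one point, then $\Lat\B$ is of type (a). If $\Sigma$ has at least three points, then parts (i) and (ii) show that $J_s=\bR$ for $\inf\Sigma\le s\le\sup\Sigma$, and $\Lat\B$ is of type (c). If $\Sigma=\{s,s'\}$ has two points, then parts (iii) and (iv) show that either $J_s,J_{s'}$ is admissible or $J_s=J_{s'}=\bR$. In the latter case (M2) would make $\N_0\cup\N_\infty$ a reflexive lattice, contrary to Theorem \ref{t:KP}.

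In view of Theorem \ref{t:main}, it remains to check that $\Lat\Alg\K=\K$ for every lattice $\K$ in the list. For complete nests this is due to Ringrose \cite{rin}. For type (c) it follows from (M2). For type (b) we may assume, by (M2), that $\K=\L(J,J')$. Let $N$ be a nontrivial invariant subspace for $\Alg\K$, so that $N\in\Lat\A_p$. For each corner $(K,K')$, invariance for $\I(K,K')$ gives $N\supseteq K$ or $N\subseteq K'$. Nontrivial members of distinct nests are incomparable, so the table of corners shows that $N\in\K$.
\end{proof}

\begin{cor}\label{c:three}
We have
\[
\A_p=\Alg\{L^2(\bR_+),\ H^2,\ e^{-ix^2/2}H^2\}=\Alg\L([0,\infty),[0,\infty)).
\]
\end{cor}

\begin{proof}
In each case $\Lat\A_p$ is the only lattice in Theorem \ref{t:list} which contains the given subspaces.
\end{proof}

The last algebra is the one denoted $\Alg(\N_a^+\cup\N_v^+)$ in \cite[Remark 7.2]{kas-pow}.

\section{Unitary equivalence and chirality}

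Kastis and Power showed that $\A_{ph}$ and $\A_{ph}^*$ are not unitarily equivalent \cite[Theorem 7.1]{kas-pow}. The sign of a trace gives another proof of this, and also separates $\B_{1,0}$ from $\B_{0,1}$.

\begin{thm}\label{t:unitary}
A weakly closed algebra which contains $\A_p$ and is not a nest algebra is unitarily equivalent to exactly one of the algebras \eqref{e:list}.
\end{thm}

\begin{proof}
By (M2), type (c) gives $\A_p$ and type (b) gives $\Alg\L(J,J')$ with $J,J'$ admissible. The unitaries $M_\lambda D_\mu$ translate $J$ and $J'$ independently, and $V_t$ replaces them by $e^{-t}J$ and $e^tJ'$. Also $F^2$ maps $\Lat\A_{ph}^*$ onto $\L^*=\L([0,\infty),(-\infty,0])$. So the algebra is equivalent to one in \eqref{e:list}.

The lattice of $\A_p$ is not a binest. A unitary equivalence of binests maps the two nests onto the two nests and preserves order. Order type therefore separates the remaining algebras, except within the family $\B_{1,\beta}$, $\beta>0$, and within the pairs $\A_{ph},\A_{ph}^*$ and $\B_{1,0},\B_{0,1}$. The parameter $\beta$ is determined by the Hilbert--Schmidt norm
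\[
\|(P_{L_0}-P_{L_1})(P_{H_0}-P_{H_\beta})\|_2^2=\beta/2\pi,
\]
which does not depend on the order of the factors.

Again by order type, a unitary mapping $\L$ onto $\L^*$, or $\Lat\B_{1,0}$ onto $\Lat\B_{0,1}$, would interchange the Volterra and analytic parts. To exclude this, let $N_1\supsetneq\dots\supsetneq N_6$ be nontrivial members of one of $\N_0,\N_\infty$, and let $Q$ be the projection onto a nontrivial member of the other. Put $G_j=P_{N_{2j-1}}-P_{N_{2j}}$ and
\[
\tau=\tr(G_1QG_2QG_3QG_1).
\]
If the $N_j$ lie in $\N_\infty$, then $G_1,G_2,G_3$ correspond to disjoint compact intervals in increasing order. Off the diagonal, $Q=P_{H_\beta}$ has kernel $ie^{i\beta(x-y)}/2\pi(x-y)$. Integrating over the three intervals gives
\[
i\tau=\frac1{8\pi^3}\iiint\frac{dx\,dy\,dz}{(x-y)(y-z)(z-x)}>0 .
\]
If the $N_j$ lie in $\N_0$, then $F$ maps them into $\N_\infty$ and conjugates $Q=P_{L_\alpha}$ to $I-P_{H_{-\alpha}}$. Each of the three factors $G_jQG_k$ changes sign, so $i\tau<0$. Since $\tau$ is a unitary invariant, the proof is complete.
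\end{proof}

\section{Weak star closed algebras}

Let $\C_2$ be the Hilbert--Schmidt class. If $T\in\C_2$ has kernel $k$, write $k_F$ for the kernel of $FTF^*$, so that
\[
k_F(\xi,\eta)=\frac1{2\pi}\iint k(x,y)e^{-ix\xi+iy\eta}\,dx\,dy .
\]
Then $T$ leaves $L_\alpha$ invariant if and only if $k$ vanishes on $\{x<\alpha<y\}$. It leaves $H_\beta$ invariant if and only if $k_F$ vanishes on $\{\xi<\beta<\eta\}$. We shall use the Fourier--Wigner transform
\begin{equation}\label{e:FW}
a_T(\mu,\lambda)=\int e^{i\lambda u}k(u-\tfrac\mu2,u+\tfrac\mu2)\,du=\int e^{-i\mu u}k_F(u-\tfrac\lambda2,u+\tfrac\lambda2)\,du .
\end{equation}
The map $T\mapsto a_T$ is a multiple of a unitary from $\C_2$ onto $L^2(\bR^2)$, and $k$ is a Schwartz function if and only if $a_T$ is. In that case $T$ is of trace class and $\tr(M_\lambda D_\mu T)=e^{i\lambda\mu/2}a_T(\mu,\lambda)$.

We first show that the topology in Theorem \ref{t:main} matters. The example is similar in spirit to the subalgebras of $\A_p$ in \cite[Section 3]{kas-pow-2}.

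\begin{prop}\label{p:counter}
There is a weak star closed algebra which contains $\A_p$ and is not reflexive.
\end{prop}

\begin{proof}
The set $\Xi=\{(\mu,\lambda):\mu,\lambda\ge0\text{ or }\mu+\lambda\ge1\}$ is a closed additive semigroup. So the weak star closed span $\B$ of the corresponding operators $M_\lambda D_\mu$ is an algebra containing $\A_p$. The action of translations on half planes shows that $\Lat\B=\N_1$ and that $M_1D_{-1}\in\Alg\N_1$. Choose $R$ so that $a_R$ is a Schwartz function which vanishes on $\Xi$ but not at $(-1,1)$. The functional $A\mapsto\tr(AR)$ separates $M_1D_{-1}$ from $\B$.
\end{proof}

For algebras containing $\A_{ph}$ this cannot happen. We need two lemmas on Hilbert--Schmidt operators. The first is contained in \cite[Section 5]{kas-pow}. We include a short proof, which reduces it to a form of the density theorem for the algebra of two subspaces; compare \cite{all}.

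\begin{lemma}\label{l:dense}
The space $(\A_p\cap\C_2)+(\I(L_0,H_0)\cap\C_2)$ is dense in $\Alg\L\cap\C_2$.
\end{lemma}

\begin{proof}
Let $P=P_{L_0}$ and $Q=P_{H_0}$. The unitary map on $\C_2$ which replaces $k(x,y)$ by $k(x,x+y)$ replaces $k_F(\xi,\eta)$ by $k_F(\xi+\eta,\eta)$. By the support conditions above, it maps $\Alg\L\cap\C_2$ onto $\Alg\{L_0,H_0\}\cap\C_2$, and it maps the two summands onto $Q\C_2(I-P)$ and $P\C_2(I-Q)$.

Let $Z\in\Alg\{L_0,H_0\}\cap\C_2$ be orthogonal to these two spaces. Then
\[
ZP=PZP,\quad ZQ=QZQ,\quad QZ=QZP,\quad PZ=PZQ .
\]
Hence $PZ=PQZQ=PQZPQ=(PQ)(PZ)(PQ)$. Since $L_0\cap H_0=\{0\}$, the powers of $PQ$ tend strongly to zero, and iteration gives $PZ=0$. Similarly $QZ=0$. As $L_0+H_0$ is dense, $Z=0$.
\end{proof}

\begin{lemma}\label{l:sum}
Every Hilbert--Schmidt operator $T$ in $\Alg\L([a,b],[c,d])$ is a sum of Hilbert--Schmidt operators
\[
T_1\in\Alg\L((-\infty,b],[c,\infty)),\qquad T_2\in\Alg\L([a,\infty),(-\infty,d]).
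\]
\end{lemma}

\begin{proof}
After conjugating by some $M_\lambda D_\mu$ we may assume that both intervals contain $0$. Let $\pi_0,\pi_+,\pi_-$ be the projections on $\C_2$ which truncate the kernel $k$ to
\[
\{x>y\},\qquad\{0<x<y\},\qquad\{x<y<0\}
\]
respectively, and let $\hat\pi_0,\hat\pi_+,\hat\pi_-$ truncate $k_F$ in the same way. Then
\[
T=\pi_0T+\pi_+T+\pi_-T=\hat\pi_0T+\hat\pi_+T+\hat\pi_-T .
\]
We claim that
\begin{equation}\label{e:claim}
(1-\hat\pi_0)\pi_+T=(1-\pi_0)\hat\pi_-T .
\end{equation}
Under the transform \eqref{e:FW}, $1-\pi_0$ and $1-\hat\pi_0$ become truncation to $\mu>0$ and to $\lambda>0$. Let $f_\pm$ be the transform of $\pi_\pm T$ and $g_\pm$ that of $\hat\pi_\mp T$. On the quadrant $\mu,\lambda>0$ we have $f_++f_-=g_++g_-$, and the claim is that $f_+=g_+$ there.

Let $R_+$ and $R_-$ be the spaces of $L^2$ functions whose Fourier transforms are supported in $[1/2,\infty)$ and $(-\infty,-1/2]$. By \eqref{e:FW}, the functions
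\[
A_\pm(t,r)=f_\pm(e^t,re^{-t}),\qquad B_\pm(t,r)=g_\pm(re^t,e^{-t})
\]
belong to $L^2\otimes R_\pm$; both substitutions preserve area. For $r>0$,
\[
(A_++A_-)(t,r)=(B_++B_-)(t-\log r,r).
\]
Take Fourier transforms in $t$. For almost every $\nu$ we obtain
\[
\hat A_+(\nu,r)-r^{-i\nu}\hat B_+(\nu,r)=r^{-i\nu}\hat B_-(\nu,r)-\hat A_-(\nu,r)\qquad(r>0).
\]
The function $r^{-i\nu}$ extends to a bounded analytic function on the upper half plane, and also on the lower one. So the two sides are restrictions of functions $h_+\in R_+$ and $h_-\in R_-$. Now $h_+-h_-$ vanishes on $\bR_+$, and its Fourier transform vanishes on $(-1/2,1/2)$. By the F. and M. Riesz theorem $h_+=h_-$, and so $h_+=0$. Thus $A_+(t,r)=B_+(t-\log r,r)$ for $r>0$, which proves \eqref{e:claim}.

By \eqref{e:claim} we may define
\[
T_1=\pi_+T+\pi_0\hat\pi_-T=\hat\pi_-T+\hat\pi_0\pi_+T,
\]
and then
\[
T_2=T-T_1=\pi_-T+\pi_0(T-\hat\pi_-T)=\hat\pi_+T+\hat\pi_0(T-\pi_+T).
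\]
The ranges of $\pi_0$ and $\hat\pi_0$ lie in $\Alg\N_\infty$ and $\Alg\N_0$. The support conditions on $T$ show that $\pi_+T$ has range in $L_b$, that $\hat\pi_-T$ vanishes on $H_c$, that $\pi_-T$ vanishes on $L_a$, and that $\hat\pi_+T$ has range in $H_d$. Hence $T_1$ and $T_2$ lie in the required algebras.
\end{proof}

We shall use the following observation, which holds because the finite rank operators are weak star dense.

\medskip
$(*)$ If a unital weak star closed algebra $\B$ contains $\langle\cdot,g\rangle f$ for all $f$ in a set $X$ and all $g$ in a set $X'$, then it contains $\I([\B X],[\B^*X']^\perp)$.

\begin{prop}\label{p:synth}
Let $\B$ be a weak star closed algebra containing $\A_p$, with $\Lat\B=\L(J,J')$ for an admissible pair. Then $\B=\Alg\L(J,J')$.
\end{prop}

\begin{proof}
We first show that $\I(K,K')\subseteq\B$ for each corner $(K,K')$. Lomonosov's lemma \cite[Chapter 8]{rad-ros} states that, given a nonzero compact operator $E$, any transitive algebra contains an operator $A$ such that $1$ is an eigenvalue of $AE$. The restriction of $\B$ to $K$ is transitive, and some $E_k$ is nonzero on $K$. So there are $A\in\B$ and a nonzero $h\in K$ with $AE_kh=h$. The Riesz projection $R$ of the compact operator $AE_k$ at $1$ has finite rank, belongs to $\B$, and fixes $h$.

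Since $K\cap K'=\{0\}$, there is $g\perp K'$ with $\langle h,g\rangle\ne0$. The operator $Z=\langle\cdot,g\rangle h$ lies in $\Alg\L(J,J')$, which is the weak closure of $\B$ by Theorem \ref{t:main}. The space $R\B R$ is finite dimensional, so it contains $RZR$. Thus $\langle\cdot,g'\rangle h\in\B$, where $g'=R^*g$ and $\langle h,g'\rangle\ne0$. Now $[\B h]=K$. The invariant subspace $[\B^*g']^\perp$ does not contain $K$, so it is contained in $K'$. By $(*)$, $\I(K,K')\subseteq\B$.

Conjugation by $M_\lambda D_\mu$ and the map $T\mapsto F^2T^*F^2$ both preserve $\A_p$. They carry Lemma \ref{l:dense} over to every pair of opposite half lines and its corner. Together with Lemma \ref{l:sum}, in the case of compact intervals, this shows that $\B$ contains $\Alg\L(J,J')\cap\C_2$. Finally, each $T\in\Alg\L(J,J')$ is the weak star limit of the Hilbert--Schmidt operators $E_kT$.
\end{proof}

\begin{thm}\label{t:wstar}
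Let $\B$ be a weak star closed algebra containing $M_\lambda$ and $D_\mu$ for $\lambda,\mu\ge0$, and $V_t$ for some $t\ne0$. Then $\B$ is reflexive.
\end{thm}

\begin{proof}
Applying $T\mapsto F^2T^*F^2$ if necessary, we may assume that $t>0$. By \eqref{e:latV} and Proposition \ref{p:synth}, the given operators generate $\Alg\L$ as a weak star closed algebra. So $\I(L_0,H_0)\subseteq\B$ and $\Lat\B\subseteq\L$. By Theorem \ref{t:list} and Proposition \ref{p:synth}, it remains to treat the case in which $\Lat\B$ is a nest.

The map sending $T$ to the transpose of $F^*TF$ is a weak star continuous anti-automorphism which preserves reflexivity, interchanges $M_\lambda$ and $D_\lambda$, and fixes $V_t$. It turns invariance of $H_\beta$ into invariance of $L_{-\beta}$. So we may assume that $\Lat\B=\N_\infty(J)$.

The invariant subspace $[\B^*H_0^\perp]^\perp$ is contained in $H_0$, so it is zero. By $(*)$, $\B$ contains $PB(L^2)$, where $P=P_{L_0}$. Hence it also contains $(I-P)M_\lambda$ for $\lambda\ge0$. By the F. and M. Riesz theorem the functions $e^{i\lambda x}$, $\lambda\ge0$, span a weak star dense subspace of $L^\infty(\bR_-)$. Thus $\B$ contains every multiplication operator.

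It follows that $\B$ contains the operators with kernels $h(x)\chi(x-y)$, for $h\in L^2\cap L^\infty$ and $\chi\in C_c(\bR_+)$, and therefore contains $\Alg\N_\infty\cap\C_2$. Let $(\alpha_1,\alpha_2)$ be a component of $\bR\setminus J$ and let $\alpha$ be a point in it. Applying $(*)$ with $X=L_\alpha$ and $X'=L_\alpha^\perp$, we see that $\B$ contains all operators supported on $L^2(\alpha_1,\alpha_2)$. So $\B$ contains every Hilbert--Schmidt operator in $\Alg\N_\infty(J)$, and as before $\B=\Alg\N_\infty(J)$.
\end{proof}

\section{The algebras on $L^q$ spaces}

Let $1\le q<\infty$. The operators $M_\lambda$, $D_\mu$ and $V_t$ are bounded on $L^q=L^q(\bR)$. Let $\A_p^{(q)}$ be the weakly closed algebra generated there by $M_\lambda$ and $D_\mu$ for $\lambda,\mu\ge0$. For $K\in\Lat\A_p$, let $K^{(q)}$ be the subspace obtained by replacing $L^2$ and $H^2$ by $L^q$ and $H^q$ in the definition of $K$. It is closed and invariant for $\A_p^{(q)}$, and it contains the same Schwartz functions as $K$. The \emph{ultraweak} topology on $B(L^q)$ is given by the functionals $T\mapsto\sum_j\phi_j(Tf_j)$ with $\sum_j\|\phi_j\|\|f_j\|<\infty$.

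\begin{thm}\label{t:Lq}
Let $1\le q<\infty$.
\begin{enumerate}
\item[(i)] Every weakly closed left or right $\A_p^{(q)}$-module in $B(L^q)$ is reflexive.
\item[(ii)] The lattices of the weakly closed algebras containing $\A_p^{(q)}$ are exactly the images under $K\mapsto K^{(q)}$ of the lattices in Theorem \ref{t:list}.
\item[(iii)] Every ultraweakly closed algebra on $L^q$ containing $M_\lambda$ and $D_\mu$ for $\lambda,\mu\ge0$, and $V_t$ for some $t\ne0$, is reflexive.
\end{enumerate}
In particular, the parabolic algebra and the triple semigroup algebra are reflexive on $L^q$.
\end{thm}

\begin{proof}
Let $\S$ be the Schwartz space. On each $L^r$, $1\le r<\infty$, the operators $E_k$ of \eqref{e:Ek} are contractions converging strongly to $I$, and each is a bounded strong limit of its Riemann sums. Having a Schwartz kernel, $E_k$ maps $L^r$ continuously into $\S$.

Let $\M\subseteq L^q\otimes\bC^n$ be closed and invariant for the two semigroups, and put $\M_\S=\M\cap(\S\otimes\bC^n)$. Since $E_k\M\subseteq\M_\S$, this space is dense in $\M$. Its closure $\M'$ in $L^r\otimes\bC^n$ is invariant, and $\M'_\S=\M_\S$. Indeed, if $f\in\M'_\S$ is the $L^r$ limit of $f_j\in\M_\S$, then $E_kf=\lim_jE_kf_j$ and $f=\lim_kE_kf$ in $L^q$, so $f\in\M$. Thus $\M\mapsto\M'$ is a bijection between the invariant subspaces for the two exponents. For $n=1$ it maps $K^{(q)}$ to $K^{(r)}$, and in general it respects decompositions $\sum K_j\otimes v_j$. So Theorem \ref{t:structure} holds on $L^q$, and the proof of Theorem \ref{t:main} gives (i).

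For $T\in B(L^q)$ the operators $T_k=E_kTE_k$ are bounded on every $L^r$. If $T$ leaves $K^{(q)}$ invariant, then $T_k$ maps $K^{(r)}$ into $K\cap\S$. Conversely, if every $T_k$ leaves $K^{(r)}$ invariant, then every $T_k$ preserves $K\cap\S$, and so their strong limit $T$ leaves $K^{(q)}$ invariant. Hence a set of operators on $L^q$ containing the two semigroups has the same lattice, under this correspondence, as such a set on $L^r$. Using this in both directions between the exponents $q$ and $2$ proves (ii).

For (iii), let $\B$ be the given algebra and put
\[
\B'=\{A\in B(L^2):E_jAE_k\in\B\text{ for all }j,k\}.
\]
This space is weak star closed. It is an algebra, because $E_jAA'E_k$ is the bounded strong limit of $(E_jAE_l)(E_lA'E_k)$ as $l\to\infty$. It contains the two semigroups and $V_t$, so it is reflexive by Theorem \ref{t:wstar}. It also contains $A_k$ for every $A\in\B$, so $K^{(q)}\in\Lat\B$ whenever $K\in\Lat\B'$. Now let $T\in\Alg\Lat\B$. Then $T_k\in\Alg\Lat\B'=\B'$, so $E_kT_kE_k\in\B$, and in the limit $T\in\B$.
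\end{proof}

\begin{rem}
The arguments above leave the following questions open.
\medskip

Question 1. Can the weak star closed algebras containing $\A_p$ be described? By Proposition \ref{p:counter} they are not determined by their lattices.
\medskip

Question 2. Is there an analogue of Theorem \ref{t:main} on $L^2(\bR^d)$, for translations and multiplications taken from proper cones?
\end{rem}

\end{document}
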